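\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Optimal Power--Delay--Throughput Trade-off of Routing in Fading Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, which combinations of throughput, hop count, latency, and power can be reached by routing in a random network of $n$ nodes with Rayleigh fading. Shin, Chung, and Lee showed that opportunistic routing serves $M$ source--destination pairs at a constant rate with $\Theta(M/\log n)$ hops when $\log n\le M\le n^{1/2-\epsilon}$. We show that the least possible delay is $\Theta(\max\{1,M/\log(2+n/M^2)\})$ up to the largest feasible order $M=\sqrt n$, even when queueing time is counted. We also find the least power under every feasible pair of hop and latency constraints. The bounds are attained with fixed-rate packets and single-user decoding. The converse allows noncausal channel knowledge, power and rate control, superposition coding, and joint decoding. In particular, the earlier logarithmic gain is optimal in its range, and it vanishes as $M$ approaches $\sqrt n$.
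\end{abstract}

\begin{IEEEkeywords}
Converse, delay, multi-user diversity, opportunistic routing, percolation, wireless ad hoc network.
\end{IEEEkeywords}

\section{Introduction}

Gupta and Kumar~\cite{GK} proved that multi-hop relaying among $n$ randomly placed nodes carries a total throughput of order $\sqrt{n/\log n}$.\footnote{Logarithms are natural, $\log^+x=\max\{\log x,0\}$, and $\Lambda(x)=\log(2+x)$. An event holds with high probability (whp) if its probability tends to one as $n\to\infty$. The letter $C$ denotes a positive constant that may change from line to line. Constants, including those in $O$, $\Omega$, and $\Theta$, depend only on the fixed parameters $\alpha,N_0,\beta,\eta$ below, and $n$ is assumed large.} Franceschetti \emph{et al.}~\cite{FDTT} raised this to $\sqrt n$ by routing along percolation paths. El Gamal \emph{et al.}~\cite{EMPS} showed that, without fading, the optimal delay is proportional to the total throughput. Energy was added to this trade-off in~\cite{EM}, and node failures in~\cite{LSLL}. Almost linear throughput is possible if nodes cooperate as distributed antenna arrays~\cite{OLT}. Our subject is routing, which uses no such cooperation.

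Fading leaves the $\sqrt n$ law unchanged in the models of~\cite{XXK,NCB}, but it also offers multi-user diversity (MUD). For Rayleigh networks without path loss, in which interference is treated as noise, MUD gives a throughput of order $\log n$~\cite{GHH,EMK,CHSP}. Matching upper bounds for one-hop and two-hop networks appear in~\cite{EMK,CHSP}. Opportunistic routing~\cite{BM,ZR} obtains MUD by choosing each relay after the channel is realized.

The closest earlier work is that of Shin, Chung, and Lee~\cite{SCL}, who ran opportunistic routing for $M$ source--destination (S--D) pairs in parallel. For $\log n\le M\le n^{1/2-\epsilon}$, their Theorem~1 gives a constant rate per pair with hop count and power
\begin{equation}
D=\Theta\left(\frac{M}{\log n}\right),\qquad P=\Theta\left(M^{1-\alpha}(\log n)^{\alpha-2}\right), \label{eq:old}
\end{equation}
where $\alpha$ is the path-loss exponent. This describes one protocol at one operating point for each $M$. It leaves open whether other protocols do better, what happens near $M=\sqrt n$, and how much power can be saved by waiting for good channels.

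In this paper, we answer all three questions. For $\bar d=\min\{d,\sqrt n\}$, define
\begin{equation}
T^*(d)=\bar d\,\Lambda\!\left(\frac{n}{\bar d^{\,2}}\right),\qquad
P^*(t,d,l)=\frac{\bar d^{\,1-\alpha}}{\Lambda\!\left(n\min\{l,\,n/t\}/\bar d^{\,3}\right)}. \label{eq:star}
\end{equation}
We prove that the largest throughput with $d$ hops on average has order $T^*(d)$. The least power at throughput $t$, with $d$ hops and a latency of $l$ slots, has order $P^*(t,d,l)$.

Our protocol combines the parallel relay selection of~\cite{SCL} with the highways of~\cite{FDTT}, and adds retransmissions and queues. The converse holds under the decoding rule that Baccelli, El Gamal, and Tse~\cite{BET} proved optimal for Gaussian point-to-point codes. Like the upper bounds in~\cite{EMK,CHSP}, it starts from a union bound over sets of nodes. The main new step is deterministic. For any powers and rates, all the receivers around a cell together decode at most twice as much from it as the best one does, up to a logarithmic term.

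Section~\ref{sec:model} gives the model, and Section~\ref{sec:protocols} defines the class of protocols and our scheme. Section~\ref{sec:tradeoff} proves the two matching bounds and compares them with~\eqref{eq:old}. Section~\ref{sec:conclusion} concludes. Three lemmas are proved in the Appendix.

\section{System and Channel Models}\label{sec:model}

We use the network of~\cite{SCL}. The $n$ nodes are independent uniform points of the unit square. There are $M=M(n)$ active S--D pairs, chosen independently of the positions. Each pair consists of two distinct nodes, and a node is the source of at most one pair and the destination of at most one pair. Nodes of active pairs are \emph{terminals}, and the others are \emph{relays}.

Time is slotted, and the noise power is $N_0>0$. The power gain from node $u$ to node $j$ is
\[
|h_{ju}|^2=G_{ju}\,r_{ju}^{-\alpha},
\]
where $r_{ju}$ is their distance and $\alpha>2$. The coefficients $G_{ju}$ are exponential with mean one, and independent over ordered pairs and slots. Statements made whp refer to the positions. Performance is averaged over the fading and the protocol, with the positions fixed.

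\section{Routing Protocols}\label{sec:protocols}

\subsection{General Routing}\label{sec:general}

In each slot, every node is either a sender or a listener. A sender superposes finitely many codewords. Codeword $c$ has rate $R_c$ and power $p_c>0$, and the total power of a sender is at most $n^\beta$, for an arbitrary fixed $\beta>0$. For a set $U$ of codewords, let $R(U)$ be its total rate, $p(U)$ its total transmit power, and $P_j(U)$ its total received power at $j$. Listener $j$ decodes a set $S_j$, subject to the multiple-access conditions~\cite{BET}
\begin{equation}
R(U)\le\log\left(1+\frac{P_j(U)}{I_j}\right)\quad\text{for all }U\subseteq S_j,\qquad I_j=N_0+P_j(S_j^{\mathrm c}). \label{eq:mac}
\end{equation}
All these choices may depend on all past, present, and future fading. A special case is the rule of~\cite{SCL}, under which packets have rate $\log(1+\eta)$ and are decoded when the signal-to-interference-and-noise ratio (SINR) reaches a fixed threshold $\eta>0$.

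Codeword $c$ carries at most $R_c$ units of data held by its sender. Data may be split, stored, and copied, but it is not coded across packets. The \emph{route} of a delivered unit is found by tracing back, from the destination, the codeword from which each node first obtained that unit. A route therefore visits distinct nodes in increasing slots.

A protocol has \emph{throughput} $T$ if, for every pair, the expected amount of distinct data delivered in the first $\tau$ slots is $(T/M+o(1))\tau$ as $\tau\to\infty$. We divide each of the following by $T\tau$ and take the limit superior:
\begin{itemize}
\item the expected total hop count of the delivered units, which gives the \emph{delay} $D$;
\item their expected total time in the network, counting all slots from first transmission to delivery, which gives the \emph{latency} $L$;
\item the expected energy spent in the first $\tau$ slots, which gives the \emph{power} $P$.
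\end{itemize}
Thus $1\le D\le L$. At a constant rate per pair, $D$ and $P$ are the measures of~\cite{SCL}, up to a constant factor. As in that paper, short control messages for probing and relay selection are not charged.

\subsection{Opportunistic Routing}

Our scheme uses only fixed-rate packets and the SINR rule. It is designed for a target delay $1\le D_0\le\sqrt n$ and a target latency $L_0\ge D_0$. Put $\varepsilon=1/(4\alpha)$, and let $b$ be a large constant. We use two dyadic grids. \emph{Blocks} have side $\rho\in[n^{\varepsilon-1/2},2n^{\varepsilon-1/2})$. \emph{Cells} have side $1/K$, where $K=\max\{8,2^{\lfloor\log_2(D_0/b)\rfloor}\}$. With $m=n/K^2$,
\begin{equation}
K/8\le D_0\le 2bK,\qquad m\ge b^2,\qquad m\rho K\ge n^{\varepsilon}. \label{eq:par}
\end{equation}
Two cells are $i$ \emph{apart} if their index pairs have $\ell_\infty$ distance $i$. Set
\[
w=\left\lfloor\max\left\{1,\min\left\{\frac{L_0}{D_0},\frac{D_0}{M},\frac{\rho K}{\log n}\right\}\right\}\right\rfloor,\quad
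s=\left\lceil\min\{m,n^\varepsilon\}^{1/4}\right\rceil,\quad \gamma=\log(2sw).
\]
Each hop will have $s$ candidate receivers and about $w$ attempts, and $\gamma$ will be its MUD gain. Note that $(\varepsilon/4)\log(mw)\le\gamma\le C\log n$.

Each pair receives $w$ \emph{lanes}. A lane is a sequence $V_1,\dots,V_\ell$ of \emph{groups} of $s$ relays. We require the following.
\begin{itemize}
\item[(L1)] The groups of all lanes are disjoint. Each lies in one cell, and each cell contains $O(\gamma)$ groups.
\item[(L2)] Each lane has $\ell\le4K$, and its consecutive groups lie in cells that are two or three apart.
\item[(L3)] $V_1$ lies in the block of the source, and $V_\ell$ in the block of the destination. No block contains more than three terminals.
\end{itemize}
A \emph{frame} consists of a constant number of slots, divided between two modes. A \emph{round} consists of $w$ frames.

\textbf{Mode 1} serves the hops from $V_i$ to $V_{i+1}$. As in~\cite{SCL}, cells are divided into 25 classes by their indices modulo 5. Each class has $C_2$ slots per frame, and the groups of each cell are spread evenly over them. The holder of the packet uses power
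\[
p=4\eta N_0(6/K)^\alpha/\gamma .
\]
The member of $V_{i+1}$ with the largest fading coefficient from the holder takes the packet if it decodes it. If $w=1$, the holder always transmits and needs no channel knowledge. If $w>1$, it transmits only when that coefficient is at least $\gamma$, which takes one bit of feedback.

\textbf{Mode 2} serves the hop from the source to a fixed member of $V_1$, and the hop from the holder in $V_\ell$ to the destination. Both use power $N_0\rho^\alpha$. Blocks are divided into four classes by the parities of their indices. Each class has six slots per frame, one for each terminal of a block in each of its two possible roles. In the $i$-th frame of a round, a terminal serves its $i$-th lane. These hops need no MUD gain.

A source puts one packet into each of its lanes every $a$ rounds, where $a$ is a large integer constant. Each hop has a first-in first-out queue. During a round, only the packet that headed the queue at the start of the round is attempted. A packet stays in the queue until it gets through.

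\section{Power--Delay--Throughput Trade-off}\label{sec:tradeoff}

\subsection{Opportunistic Routing}

We first show that the lanes exist and that every hop makes steady progress.

\begin{lemma}\label{lem:lanes}
If $M\le T^*(D_0)$ and $b$ is large enough, then lanes satisfying (L1)--(L3) exist whp.
\end{lemma}

The proof is in Appendix~\ref{app:lanes}.

\begin{lemma}\label{lem:hop}
Assume (L1)--(L3), and let $C_2$ be a large enough constant. There is a constant $q>0$ such that, given the past, a packet attempted in a round crosses its hop in that round with probability at least $q$. The expected number of transmissions of a packet on each hop is $O(1)$.
\end{lemma}

\begin{IEEEproof}
Consider a Mode~1 slot and a scheduled holder $u$. Condition on the past, which determines the scheduled holders, and on the coefficients from $u$, which determine its receiver $j$. Let $I$ be the interference that $j$ would see if all other scheduled holders transmitted. The hop has length at most $6/K$, so a transmission succeeds if
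\[
G_{ju}\ge X:=\eta(6/K)^\alpha(N_0+I)/p .
\]
By (L2), the cell of $j$ is at least two apart from every active cell. If at most $\nu$ holders are scheduled per cell, then
\[
E[I]\le p\nu K^\alpha\sum_{i\ge2}8i(i-1)^{-\alpha}.
\]
The series converges, so $E[X]\le\gamma/4+C_1\nu$ for a constant $C_1$. By (L1), we can choose $C_2$ so that $\nu\le1+\gamma/(4C_1)$. Markov's inequality then gives $X\le\gamma+2C_1$ with conditional probability at least $1/2$.

The largest of the $s$ coefficients from $u$ exceeds $\gamma+2C_1$ with probability
\[
1-\left(1-\frac{e^{-2C_1}}{2sw}\right)^s\ge\frac{e^{-2C_1}}{4w}.
\]
Each attempt thus succeeds with probability $\Omega(1/w)$. It involves a transmission with probability at most $1/w$, since $se^{-\gamma}=1/(2w)$. A round allows $w$ attempts, so both claims hold in Mode~1.

In Mode~2, the hop has length at most $\sqrt2\rho$, each active block has at most one sender, and active blocks are separated by at least $\rho$. The same series shows that the fading coefficient $X$ needed for success has $E[X]\le C$. The success probability is $E[e^{-X}]\ge e^{-C}$.
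\end{IEEEproof}

\begin{theorem}\label{thm:ach}
Let $1\le D_0\le L_0\le\infty$ and $1\le M\le T^*(D_0)$. Then, whp, opportunistic routing gives every pair the same constant rate and achieves
\[
T=\Theta(M),\quad D=O(D_0),\quad L=O(L_0),\quad P=O\big(P^*(M,D_0,L_0)\big).
\]
\end{theorem}

\begin{IEEEproof}
Replacing $D_0$ by $\min\{D_0,\sqrt n\}$ changes neither $T^*$ nor $P^*$, so assume $D_0\le\sqrt n$. Take the lanes of Lemma~\ref{lem:lanes}. A lane has $k=\ell+1\le5K$ hops, so $D=O(D_0)$.

For the latency we use the last-passage representation of queues in series (see, e.g.,~\cite{GW}). Fix a lane. Let $t(i,j)$ be the time, in rounds, at which packet $i$ completes hop $j$, and let $Y_{ij}$ be its service time there. Then $t(i,0)=ai$, $t(0,j)=0$, and
\[
t(i,j)=\max\{t(i-1,j),t(i,j-1)\}+Y_{ij}.
\]
Hence $t(i,k)-ai$ is the maximum of $\sum_{\zeta}Y-av$ over $0\le v<i$ and over monotone lattice paths $\zeta$ from $(i-v,1)$ to $(i,k)$. For each $v$ there are at most $2^{v+k}$ paths, each with $v+k$ points.

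By Lemma~\ref{lem:hop}, there is a constant $\theta>0$ such that $e^{\theta Y_{ij}}$ has mean at most 2, given the history when that service starts. Along a fixed path, each service starts after the preceding one ends. Choosing $a$ with $e^{\theta a}\ge8$, we obtain
\[
E\big[e^{\theta(t(i,k)-ai)}\big]\le\sum_{v\ge0}4^{v+k}8^{-v}=2\cdot4^k .
\]
By Jensen's inequality, every packet has expected latency $O(K)$ rounds, or $O(Kw)=O(L_0)$ slots. In particular, the delivery rate equals the injection rate. This is one packet per pair every $a$ frames, so $T=\Theta(M)$.

By Lemma~\ref{lem:hop}, the expected energy per packet is $O(Kp+\rho^\alpha)$. Since $\rho^\alpha=O(n^{1/4-\alpha/2})$ and $K\le\sqrt n$, this is $O(D_0^{1-\alpha}/\gamma)$. It remains to show that $\Lambda(y)=O(\gamma)$ for $y=n\min\{L_0,n/M\}/D_0^3$. Since $1\le n/D_0^2\le64m$,
\[
y\le(64m)^2\min\{L_0/D_0,\,D_0/M\}.
\]
This is at most $2w(64m)^2$, unless $\rho K/\log n$ is the smallest of the three terms defining $w$. In that case, \eqref{eq:par} gives $2mw\ge n^\varepsilon/\log n$, while $y\le n^2$. In both cases $\Lambda(y)=O(\log(mw))=O(\gamma)$.
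\end{IEEEproof}

\subsection{General Routing}

We now show that no protocol of Section~\ref{sec:general} does better. A \emph{path} $\xi$ is a sequence of distinct nodes, and $|\xi|$ is its Euclidean length. Put $H_0=\lceil\sqrt n\rceil$ and $\psi(y)=(1+y^{-1/2})e^{-y}$. The next lemma contains everything that we need about the positions.

\begin{lemma}\label{lem:geo}
If $M\to\infty$, then the following hold whp.
\begin{itemize}
\item[(a)] At most $M/10$ pairs have S--D distance less than $1/10$.
\item[(b)] $\sum_{u\ne v}\psi(Hr_{uv})\le Cn^2/H^2$ for all integers $1\le H\le H_0$.
\item[(c)] Every path with $H_0$ hops has length at least $1/10$.
\item[(d)] For all integers $1\le k\le H\le H_0$, the sum of $e^{-H|\xi|}$ over $k$-hop paths is at most $n^3(7n/H^2)^k$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:geo}. For the rest of this subsection, fix positions with these properties. By (b) with $H=H_0$, all distances are $\Omega(n^{-5/2})$. By~\eqref{eq:mac}, every listener therefore satisfies
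\begin{equation}
R(S_j)\le Y:=\log\Big(1+\frac{n^{\beta+1}}{N_0}\max_{u\neq v}|h_{uv}|^2\Big),\qquad E[Y^2]=O(\log^2n). \label{eq:Y}
\end{equation}
This is our only use of the peak-power constraint.

For a dyadic square $Q$, let $Q^*$ be the set of nodes in the concentric square with nine times its side. In a given slot, let $Z_Q$ be the least $Z\ge1$ such that $G_{ju}\le Z$ for all distinct $j,u\in Q^*$, and
\begin{equation}
\sum_{j\in B}\sum_{u\in V}\log^+\frac1{G_{ju}}\le2k^2+kZ \label{eq:Z}
\end{equation}
for all $k$ and all disjoint $B,V\subseteq Q^*$ with $1\le|V|\le|B|=k$. Condition~\eqref{eq:Z} limits how much interference a scheduler can avoid by selecting weak cross links.

Since $\Pr\{\log^+(1/G_{ju})>y\}\le e^{-y}$, we have $E[\exp(\frac12\log^+(1/G_{ju}))]\le2$. A fixed sum in~\eqref{eq:Z} thus exceeds $2k^2+kz$ with probability at most $2^{k^2}e^{-k^2-kz/2}\le e^{-kz/2}$. With $N=|Q^*|$, there are at most $N^{2k}$ such sums. Hence $\Pr\{Z_Q>z\}\le3N^2e^{-z/2}$ for $z\ge1$, and
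\begin{equation}
E[Z_Q]\le C\Lambda(|Q^*|). \label{eq:EZ}
\end{equation}
The following lemma holds for every choice of powers, rates, and decoded sets satisfying~\eqref{eq:mac}.

\begin{lemma}\label{lem:cell}
Let $Q$ have side $r$. Let $\mathcal B$ be the set of listeners at a distance in $(2r,4r]$ from some sender in $Q$. Let $A$ be the set of codewords sent from $Q$ and decoded by some member of $\mathcal B$. If $A$ is nonempty, then
\[
R(A)\le2\max_{j\in\mathcal B}R(A\cap S_j)+CZ_Q .
\]
\end{lemma}

The proof is in Appendix~\ref{app:cell}. A single listener can decode a rate of order $\log n$, which is too much to allow in every square when $r$ is near $n^{-1/2}$. We therefore compare listeners across scales.

\begin{lemma}\label{lem:scale}
Let $r\le1$ be a power of two. In any slot, the codewords that are decoded at some distance in $(2r,4r]$ from their senders have expected total rate at most $Cr^{-2}\Lambda(nr^2)$.
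\end{lemma}

\begin{IEEEproof}
For each dyadic square $Q$, let $j_Q$ be a listener in $Q^*$ with the least $I_j$. Let $\sigma_Q$ be the total rate that $j_Q$ decodes from senders in $Q$, with $\sigma_Q=0$ if there is no listener. Let $\kappa_Q$ be the ratio of the largest to the smallest $|h_{uv}|^2$ over distinct $u,v\in Q^*$, with $\kappa_Q=0$ if $|Q^*|\le1$.

Suppose that $j\in Q^*$ decodes a set $U$ of codewords from $Q$, none of which is decoded by $j_Q$. Then
\[
P_j(U)\le\kappa_QP_{j_Q}(U)\le\kappa_QI_{j_Q}\le\kappa_QI_j,
\]
so $R(U)\le\log(1+\kappa_Q)$. The maximum in Lemma~\ref{lem:cell} is therefore at most $\sigma_Q+\log(1+\kappa_Q)$. Also, the four children $Q_i$ of $Q$ have $Q_i^*\subseteq Q^*$, so
\[
\sum_{i=1}^4\sigma_{Q_i}\le\sigma_Q+4\log(1+\kappa_Q).
\]
Iterate this up to the unit square, where $\sigma_Q\le Y$. The rate in question is then at most
\begin{equation}
2Y+C\sum_{Q:\ \mathrm{side}\ge r}\big(Z_Q+\log(1+\kappa_Q)\big). \label{eq:tree}
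\end{equation}

Let $Q$ have side $x$, suppose $|Q^*|\ge2$, and let $d_Q$ be the least distance between nodes of $Q^*$. The case $k=1$ of~\eqref{eq:Z} gives $\kappa_Q\le Z_Qe^{2+Z_Q}(13x/d_Q)^\alpha$. With $\nu_u=\sum_{v\ne u}\psi(H_0r_{uv})$, we have $(H_0d_Q)^{-1/2}\le1+e\sum_{u\in Q^*}\nu_u$. Thus, by~\eqref{eq:EZ}, the term of any square $Q$ in~\eqref{eq:tree} has mean at most
\[
C\Big(\Lambda(|Q^*|)+\Lambda(nx^2)+\Lambda\Big(\sum_{u\in Q^*}\nu_u\Big)\Big).
\]
Each node lies in at most 81 of the sets $Q^*$ at a given scale, and $\sum_u\nu_u\le Cn$ by Lemma~\ref{lem:geo}(b). By concavity of $\Lambda$, the $x^{-2}$ squares of side $x$ contribute at most $Cx^{-2}\Lambda(nx^2)$. We sum over $x=2^ir$, using
\begin{equation}
\Lambda(4^iy)\le\Lambda(y)+i\log4, \label{eq:slow}
\end{equation}
and obtain $Cr^{-2}\Lambda(nr^2)$. The bound for $x=1$ also absorbs $E[Y]=O(\log n)$.
\end{IEEEproof}

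\begin{theorem}\label{thm:conv}
Suppose that $M\to\infty$. Then, whp, the following holds simultaneously for all $1\le D_0\le L_0\le\infty$ and all protocols of Section~\ref{sec:general}. If $T\ge1$, $D\le D_0$, and $L\le L_0$, then
\[
T=O\big(T^*(D_0)\big)\qquad\text{and}\qquad P=\Omega\big(P^*(T,D_0,L_0)\big).
\]
\end{theorem}

\begin{IEEEproof}
Charge a delivered unit the energy $p_c/R_c$ for each codeword $c$ on its route. The charges add up to at most the energy spent. Call a unit \emph{good} if its S--D distance is at least $1/10$, and its hop count, latency, and charge are at most $5D_0$, $5L_0$, and $5P$, respectively. By Lemma~\ref{lem:geo}(a) and Markov's inequality, the expected amount of good data delivered in the first $\tau$ slots is at least $T\tau/4$ for large $\tau$.

Let $H=\min\{\lfloor5D_0\rfloor,H_0\}$. It lies between $\min\{D_0,\sqrt n\}$ and five times that number. Keep only the first $H$ hops of each good route. By Lemma~\ref{lem:geo}(c), what remains has $k\le H$ hops, of lengths $d_1,\dots,d_k$, with
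\[
\lambda:=d_1+\dots+d_k\ge1/10 .
\]

\emph{Throughput.} Let $r_0\in(1/(80H),1/(40H)]$ be a power of two. On each shortened route, hops longer than $2r_0$ have total length at least $1/20$. A unit carried by a codeword uses that codeword for at most one hop of its route. Lemma~\ref{lem:scale} and~\eqref{eq:slow} therefore give
\[
\frac{T}{80}\le\sum_{r=2^ir_0\le1}4r\cdot Cr^{-2}\Lambda(nr^2)\le CH\Lambda(n/H^2),
\]
where $i\ge0$. This is the first claim.

\emph{Power.} We may assume $P<\infty$. If a hop from $u$ to $j$ uses codeword $c$, define its \emph{effective gain} as $\tilde G=N_0r_{ju}^\alpha R_c/p_c$. Then $\tilde G\le G_{ju}$ by~\eqref{eq:mac}, and the charge for the hop is $N_0r_{ju}^\alpha/\tilde G$. On a shortened good route, the Cauchy--Schwarz inequality and convexity give
\[
\frac{5P}{N_0}\sum_{i=1}^k\tilde G_i\ge\Big(\sum_{i=1}^kd_i^{\alpha/2}\Big)^2\ge H^{2-\alpha}\lambda^\alpha .
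\]
Hence
\begin{equation}
\sum_{i=1}^k\tilde G_i\ge\chi H\lambda,\qquad\text{where }\chi=\frac{N_0(10H)^{1-\alpha}}{5P}. \label{eq:chi}
\end{equation}
The second claim follows once we prove
\begin{equation}
\chi\le C\Lambda\!\left(\frac{n^2}{TH^3}\right)\qquad\text{and}\qquad\chi\le C\Lambda\!\left(\frac{nL_0}{H^3}\right). \label{eq:two}
\end{equation}

The first bound holds because strong links are too few to carry the traffic. Let $z_0=\log(3+C_3n^2/(TH^3))$, where $C_3$ is a large constant. For a hop from $u$ to $j$, put $z=z_0+Hr_{ju}$, and call $(\tilde G-z)^+$ its \emph{excess}. In one slot, let $U$ be the set of codewords of $u$ that $j$ decodes with effective gain above $z$. By~\eqref{eq:mac},
\[
R(U)^2\le e^{R(U)}-1\le G_{ju}R(U)/z ,
\]
so $R(U)\le G_{ju}/z$. The excess summed over the data on this link thus has mean at most
\[
E[(G_{ju}/z)(G_{ju}-z)^+]=(1+2/z)e^{-z}\le3e^{-z}.
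\]
By Lemma~\ref{lem:geo}(b), the expected total excess per slot is at most $Ce^{-z_0}n^2/H^2\le CTH/C_3$. If $\chi\ge10z_0+2$, then by~\eqref{eq:chi} every good unit has total excess at least $\chi H\lambda-z_0H-H\lambda\ge H/10$. This would give $TH/40\le CTH/C_3$, which is false for large $C_3$. So $\chi<10z_0+2$.

The second bound holds because strong paths are too rare to be found quickly. Assume $L_0<\infty$ and $\chi\ge2$, and put $L_1=\lfloor5L_0\rfloor\ge H$. For a slot $t$, define
\[
\Phi_t=\sum\exp\Big(\frac12\sum_{i=1}^kG_i-H|\xi|\Big).
\]
The outer sum is over paths $\xi$ with $1\le k\le H$ hops and over slots $t=t_1<\dots<t_k<t+L_1$. Here $G_i$ is the fading coefficient of hop $i$ in slot $t_i$. Since $E[e^{G_i/2}]=2$ and $14n/H^2\ge1$, Lemma~\ref{lem:geo}(d) gives
\[
E[\Phi_t]\le n^3\sum_{k=1}^H\binom{L_1}{k}\left(\frac{14n}{H^2}\right)^k\le n^3\left(\frac{14enL_1}{H^3}\right)^H=:\bar\Phi .
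\]
Call $t$ \emph{rare} if $\Phi_t>n^5\bar\Phi$, an event of probability at most $n^{-5}$. At most $nY$ units make a hop in one slot. By~\eqref{eq:Y} and the Cauchy--Schwarz inequality, the expected amount of data whose route starts in a rare slot $t\le\tau$ is $O(\tau n^{-3/2}\log n)$. This is less than $T\tau/4$. With positive probability, then, some good route starts in a slot $t$ that is not rare. Its shortened route is one term of $\Phi_t$, so~\eqref{eq:chi} gives
\[
\left(\frac\chi2-1\right)\frac H{10}\le8\log n+H\log\frac{14enL_1}{H^3}.
\]
Finally, $\log n\le\Lambda(n/H^2)+2H$ and $n/H^2\le nL_1/H^3$. This proves~\eqref{eq:two} and the theorem.
\end{IEEEproof}

\subsection{Performance Comparison}

Theorems~\ref{thm:ach} and~\ref{thm:conv} match up to constant factors. We compare them with~\eqref{eq:old} at the point of least delay.

\begin{corollary}\label{cor}
Let $M\to\infty$, and require the same constant rate for every pair. Whp, this is possible only if $M=O(\sqrt n)$. For $M\le\sqrt n$, put
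\[
\Lambda_M=\log(2+n/M^2),\qquad D^*=\max\{1,M/\Lambda_M\}.
\]
Whp, the least delay and the least latency are both $\Theta(D^*)$, and the least power at delay $O(D^*)$ is $\Theta((D^*)^{1-\alpha}/\Lambda_M)$. One protocol attains all three without channel knowledge at the transmitters.
\end{corollary}

\begin{IEEEproof}
The first claim follows from $T^*(d)=O(\sqrt n)$. For $M\le\sqrt n$ we have $M/\Lambda_M\le D^*\le M$, so $\Lambda_M\le\Lambda(n/(D^*)^2)\le C\Lambda_M$. Theorem~\ref{thm:ach} therefore applies with $D_0=L_0=D^*$, for which $w=1$, and gives the upper bounds.

If $D=\delta D^*$ with $\delta<1$, then $D^*=M/\Lambda_M$. Theorem~\ref{thm:conv} gives $T\le C\delta(1+\log(1/\delta))M$, so $\delta=\Omega(1)$. The power bound follows from Theorem~\ref{thm:conv} with $L_0=\infty$, since $n^2/(M(D^*)^3)\le(n/M^2)^2\Lambda_M^3$.
\end{IEEEproof}

For $\log n\le M\le\sqrt n$, the optimal operating point is therefore
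\[
D=\Theta\left(\frac{M}{\log(2+n/M^2)}\right),\qquad P=\Theta\left(M^{1-\alpha}\big(\log(2+n/M^2)\big)^{\alpha-2}\right).
\]
For $M\le n^{1/2-\epsilon}$ this is~\eqref{eq:old}. The scaling of~\cite{SCL} is thus optimal there, even against multi-user detection. For $M=n^{1/2-o(1)}$, no routing protocol attains the delay in~\eqref{eq:old}. The gain in delay over the non-fading law $D=\Theta(M)$ is $\Theta(\log\log n)$ at $M=\sqrt{n/\log n}$, and $\Theta(1)$ at $M=\sqrt n$.

The theorems also measure the value of waiting. For a hop budget $D^*\le D_0\le\sqrt n$, the least power has order $D_0^{1-\alpha}/\Lambda(n/D_0^2)$ when the latency must be $O(D_0)$. It has order $D_0^{1-\alpha}/\Lambda_M$ when the latency is unconstrained. Budgets above $\sqrt n$ hops give no further saving in order.

\section{Conclusion}\label{sec:conclusion}

The trade-off among throughput, delay, latency, and power for routing under Rayleigh fading is given, up to constant factors, by~\eqref{eq:star}. Opportunistic routing with fixed-rate packets attains it throughout. Power control, rate adaptation, superposition coding, and joint decoding do not improve its order. We have not determined the leading constants. The converse does not cover cooperative transmission, interference alignment, network coding, or other methods outside Section~\ref{sec:general}.

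\appendices

\section{Proof of Lemma~\ref{lem:lanes}}\label{app:lanes}

Here $C_0$ denotes constants that do not depend on $b$. The hypothesis and~\eqref{eq:par} give $M=O(\sqrt n)$ and $M/K\le C_0b\log m$. In particular, there are at least $n/2$ relays. The probability that some block contains four terminals is at most $(2M)^4\rho^6=O(n^{6\varepsilon-1})=o(1)$.

We use two Chernoff bounds for a binomial variable with mean $\mu$. It exceeds $2\mu+2\log n$ with probability at most $n^{-2}$, and it is at most $\mu/2$ with probability at most $e^{-\mu/8}$. Call a cell a \emph{site} if both its indices are even. The sites form a $K/2\times K/2$ lattice in which neighbors are two apart.

\emph{Case 1: $\rho K\le1$.} Here $w=1$, $m\ge n^{2\varepsilon}$, and $\gamma=\Theta(\log n)$. Each block lies in one cell, and whp every block contains at least $n\rho^2/4$ relays. Since $K\ge8$, every cell is two or three apart from some site. Choose such a site for the cell of the source and one for the cell of the destination. Join them along the lattice, first horizontally and then vertically. Adding the two terminal cells at the ends gives the cells of a lane satisfying (L2).

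A lane uses a cell at most three times. It does so only if the source is within three rows of the cell or the destination is within three columns of it. Whp, every cell must therefore hold $O(M/K+\log n)=O(\gamma)$ groups. These need $O(s\log n)=o(n\rho^2)$ relays in total, so they can be chosen disjointly in any prescribed blocks of the cell. This gives (L1) and (L3).

\emph{Case 2: $\rho K\ge2$.} We adapt the highway construction of~\cite{FDTT}. Call a site \emph{open} if it contains at least $m/4$ relays, and \emph{closed} otherwise. The second Chernoff bound, applied to the union of $i$ given sites, shows that all of them are closed with probability at most $e^{-im/16}$.

A row of blocks is a strip with $k=\rho K/2$ rows of sites. Suppose that it has fewer than $k/2$ disjoint open left--right crossings. By Menger's theorem, some set of fewer than $k/2$ open sites meets every open crossing. We use the standard planar duality~\cite{Kesten}: a set of sites meeting all left--right crossings of a rectangle contains a top--bottom path with diagonal steps allowed. So the strip has such a path with $i\ge k$ sites, at least half of them closed. For large $b$, this has probability at most
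\[
K\sum_{i\ge k}8^i2^ie^{-im/32}\le2Ke^{-mk/64}\le2Ke^{-n^\varepsilon/128},
\]
by~\eqref{eq:par}. Whp, every horizontal strip thus has at least $k/2$ disjoint open crossings, and so does every vertical strip. A strip has $kK/2$ sites, so at least $k/4$ of its crossings have at most $2K$ sites. Keep only these.

Whp, every strip contains at most $2M\rho+2\log n$ sources, and at most that many destinations. Give each lane a horizontal crossing in the strip of its source and a vertical crossing in the strip of its destination, spreading the lanes evenly. The first crossing visits the block of the source, the second visits the block of the destination, and the two share a site. Their union therefore contains a self-avoiding path between these blocks with at most $4K$ sites. We use it for the lane.

The number of lanes per crossing is at most
\[
1+\frac{4w}{k}(2M\rho+2\log n)=1+\frac{16wM}{K}+\frac{16w\log n}{\rho K}.
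\]
If $w>1$, then $wM\le2bK$ and $w\log n\le\rho K$. If $w=1$, we use $M/K\le C_0b\log m$ and $\varepsilon\log n\le\log m+\rho K$, which follows from~\eqref{eq:par}. A site lies on at most two of the chosen crossings. In both cases it must hold at most $C_0b\log m=O(\gamma)$ groups. Since $b\le\sqrt m$ and $s\le2m^{1/4}$, these need at most $2C_0m^{3/4}\log m$ relays. For large $b$ this is at most $m/4$, so the groups can be chosen disjointly. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:geo}}\label{app:geo}

(a) A pair has distance less than $1/10$ with probability at most $\pi/100$. Each pair shares a node with at most two others, so the number of such pairs has variance $O(M)$. Chebyshev's inequality gives the claim.

(b) The integrals of $y\psi(y)$ and $y\psi(y)^2$ over $(0,\infty)$ are finite. Given the position of $u$, both $\psi(Hr_{uv})$ and its square thus have mean $O(H^{-2})$. The sum therefore has mean $O(n^2/H^2)$ and variance $O(n^2/H^2+n^3/H^4)$. It exceeds its mean by $n^2/H^2$ with probability $O(1/n)$. Take the union over the $H_0$ values of $H$.

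(c), (d) Integrating over the nodes of a path in turn gives, for $\theta>0$,
\[
E\Big[\sum_{k\text{-hop }\xi}e^{-\theta|\xi|}\Big]\le n(2\pi n/\theta^2)^k\le n(7n/\theta^2)^k .
\]
With $\theta=10\sqrt n$ and $k=H_0$, the expected number of paths violating (c) is at most $ne^{\sqrt n}(7/100)^{H_0}=o(1)$. With $\theta=H$, Markov's inequality shows that each of the $O(n)$ inequalities in (d) fails with probability at most $n^{-2}$. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:cell}}\label{app:cell}

Write $Z=Z_Q$, $\Gamma=12^\alpha Z$, and $\sigma=\max_{j\in\mathcal B}R(A\cap S_j)$. Let $A_u$ be the set of codewords in $A$ sent by $u$. A codeword used in place of a node as a subscript stands for its sender. Every $j\in\mathcal B$ lies in $Q^*$, at a distance between $r/2$ and $6r$ from every point of $Q$. With $J_j=(6r)^\alpha I_j$, \eqref{eq:mac} gives
\begin{align}
\sum_{c\in A\setminus S_j}p_cG_{jc}&\le J_j, \label{eq:J}\\
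R(U)&\le\log\left(1+\Gamma p(U)/J_j\right)\quad\text{for }U\subseteq A\cap S_j. \label{eq:R}
\end{align}
We make two observations and then bound $R(A)$ in two steps.

\emph{The best listener of a sender.} Given a sender $u$ and a nonempty set of listeners, call a member $j$ maximizing $|h_{ju}|^2/I_j$ its \emph{best listener} in that set. Let $U$ be a set of codewords of $u$ that are decoded in the set but not by $j$. Each $c\in U$ has $R_c\le p_c|h_{ju}|^2/I_j$, and $p(U)|h_{ju}|^2\le I_j$. Hence
\begin{equation}
R(U)\le1. \label{eq:best}
\end{equation}

\emph{A test set of listeners.} Let $B\subseteq\mathcal B$ have size $1\le k\le\lceil Z\rceil$. For senders $u$ in $Q$, put
\[
g_u=\frac1k\sum_{j\in B}\log^+\frac1{G_{ju}},\qquad\text{and let}\quad\mu=\max_{j\in B}J_j .
\]
By~\eqref{eq:Z}, the sum of $g_u$ over any $k$ or fewer senders is at most $2k+Z\le5Z$. Call $u$ \emph{exceptional} if $g_u>5Z/k$. There are fewer than $k$ exceptional senders, and their values $g_u$ sum to at most $5Z$.

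Let $W$ be the set of codewords in $A$ decoded by at most $k/2$ members of $B$. For $c\in W$, the inequality of arithmetic and geometric means gives
\[
\sum_{j\in B:\ c\notin S_j}G_{jc}\ge\frac k2e^{-2g_c}.
\]
Summing~\eqref{eq:J} over $B$ now yields
\begin{equation}
y(W)\le2\Gamma,\qquad\text{where }y(U)=\frac\Gamma\mu\sum_{c\in U}p_ce^{-2g_c}. \label{eq:y}
\end{equation}
For $x\ge1$ and $y\ge0$ we have $\log(1+xy)\le\log x+y$. So~\eqref{eq:R} implies, for $j\in\mathcal B$ and $U\subseteq A\cap S_j$,
\begin{equation}
R(U)\le\log^+\frac\mu{J_j}+2\max_{c\in U}g_c+y(U), \label{eq:split}
\end{equation}
where an empty maximum is zero.

\emph{Step 1: reduction to $\lceil Z\rceil$ listeners.} Let $B_0$ consist of the $\lceil Z\rceil$ members of $\mathcal B$ with the smallest $J_j$, or of all members if there are fewer. Let $A'$ be the set of codewords in $A$ not decoded in $B_0$. If $A'$ is nonempty, use the test set $B=B_0$. Then $k=\lceil Z\rceil$, $A'\subseteq W$, and every $j\in\mathcal B\setminus B_0$ has $J_j\ge\mu$.

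If the sender of $c\in A'$ is not exceptional, then $g_c\le5$, and~\eqref{eq:R} gives $R_c\le e^{10}y(\{c\})$. If $u$ is exceptional, apply~\eqref{eq:best} and~\eqref{eq:split} to its best listener in $\mathcal B\setminus B_0$. This gives $R(A'\cap A_u)\le1+2g_u+y(A'\cap A_u)$. Adding these bounds and using~\eqref{eq:y},
\[
R(A')\le2e^{10}\Gamma+12Z .
\]

\emph{Step 2: the listeners in $B_0$.} For $X\subseteq B_0$, let $F(X)$ be the total rate of the codewords in $A$ decoded in $X$. Choose $X$ to maximize $F(X)-|X|$. Then $F(B_0)\le F(X)+2Z$. It suffices to show that $F(X)\le2\sigma+CZ$, which is clear if $|X|\le1$.

Otherwise put $k=\lfloor|X|/2\rfloor$. Take as the new test set $B$ the $k$ members of $X$ with the smallest $J_j$, and let $B'=X\setminus B$. For $t\in B'$, let $U_t$ be the set of codewords in $A$ decoded by $t$ and by no other member of $X$. The choice of $X$ gives $R(U_t)\ge1$. We use these codewords to bound the interference in $B$ from below. Define
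\[
\omega_u=\frac12\sum_{t\in B'}\min\{1,R(U_t\cap A_u)\},\qquad\bar\omega=\sum_u\omega_u .
\]
Then $\bar\omega\ge k/2$. Also $\omega_u\le1$: the best listener of $u$ in $B'$ contributes at most 1 to the sum over $t$, and by~\eqref{eq:best} so do all the others together.

Since $J_t\ge\mu$ for $t\in B'$, \eqref{eq:R} shows that the codewords of $u$ in $\bigcup_{t\in B'}U_t$ have total power at least $\mu\omega_u/\Gamma$. No member of $B$ decodes them. By~\eqref{eq:J} and the weighted inequality of means, every $j\in B$ satisfies
\[
J_j\ge\frac\mu\Gamma\sum_u\omega_uG_{ju}\ge\frac{\mu\bar\omega}\Gamma\exp\Big(-\frac1{\bar\omega}\sum_u\omega_u\log^+\frac1{G_{ju}}\Big).
\]
Separating the exceptional senders gives $\sum_u\omega_ug_u\le5Z+5Z\bar\omega/k$. Therefore
\begin{equation}
\sum_{j\in X}\log^+\frac\mu{J_j}=\sum_{j\in B}\log\frac\mu{J_j}\le k\log\frac{2\Gamma}k+\frac k{\bar\omega}\sum_u\omega_ug_u\le2\Gamma+15Z. \label{eq:deficit}
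\end{equation}

Each codeword of $A\setminus W$ is decoded by more than $k/2$ members of $B$, so $R(A\setminus W)\le2\sigma$. Now consider the codewords of $W$ that are decoded in $X$. Assign those of an exceptional sender to its best listener in $X$, discarding any that this listener does not decode. By~\eqref{eq:best}, the discarded rate is at most $k\le2Z$. Assign each remaining codeword to any member of $X$ that decodes it.

We obtain disjoint sets $U'_j\subseteq W\cap S_j$ for $j\in X$, and each exceptional sender appears in at most one of them. Since $|X|\le3k$,
\[
\sum_{j\in X}\max_{c\in U'_j}g_c\le3k\cdot\frac{5Z}k+5Z=20Z .
\]
Summing~\eqref{eq:split} over these sets, and using~\eqref{eq:y} and~\eqref{eq:deficit}, gives
\[
F(X)\le2\sigma+2Z+(2\Gamma+15Z)+40Z+2\Gamma\le2\sigma+CZ .
\]
Since $R(A)=R(A')+F(B_0)$, the lemma follows. \hfill\IEEEQED

\end{document}
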